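\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.6cm,right=2.6cm,top=2.1cm,bottom=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Av}{\mathbb E}
\newcommand{\bb}{\mathbf b}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dc}{d_{\rm conc}}

\title{Dimension-Free Quantitative Stability of Diffusions and Invariant Measures in Gromov's Observable Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
On metric measure spaces with a synthetic lower Ricci curvature bound, the heat semigroup is shown to be H\"older continuous of every order $\alpha<1$ with respect to Gromov's observable distance, with constants independent of the dimension. The same rate is then obtained for diffusion semigroups with bounded measurable drifts and, under positive curvature or a diameter bound, for their invariant measures and for the eigenvalues of the Laplacian. The endpoint $\alpha=1$ fails.
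\end{abstract}
\tableofcontents

\section{Introduction}
The equilibrium of a diffusion process depends on two data, the geometry of the state space and the drift. Let $(X,d,m)$ be a metric measure space with $m(X)=1$, let $\Delta$ be its Laplacian, and let $\bb$ be a vector field. A probability measure $\mu=\rho m$ is \emph{invariant} for $L=\Delta+\bb$ if
\begin{equation}\label{inv}
\int_X L\phi\,d\mu=0,\qquad \forall\phi\in\mathcal D(\Delta).
\end{equation}
This equation involves derivatives, while the natural distances between metric measure spaces involve none. Nevertheless, a lower Ricci curvature bound makes such problems depend continuously on the space. For the eigenvalues of $\Delta$ this was conjectured by Fukaya \cite{F87} and proved by Cheeger--Colding \cite{CC00}. On spaces satisfying the synthetic condition RCD$(K,\infty)$, Gigli--Mondino--Savar\'e \cite{GMS15} proved the convergence of heat flows under measured Gromov convergence, and Ambrosio--Honda \cite{AH} that of gradients. Suzuki \cite{Su18}, whose paper is our starting point, proved the convergence of invariant measures when, in addition, the drifts and their divergences converge strongly in $L^2$.

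When the dimension is unbounded, measured Gromov convergence is restrictive. For instance, the products $X\times S^n$ have no convergent subsequence, although their Lipschitz functions are nearly functions on $X$. To describe such concentration phenomena, Gromov \cite{Gr99} introduced the weaker \emph{observable distance} $\dc$. Two spaces are $\e$-close for $\dc$ if, under some coupling of the measures, each $1$-Lipschitz function on either space agrees with one on the other up to $\e$, outside a set of measure $\e$. Curvature bounds are stable for $\dc$ (Funano--Shioya \cite{FS13}, Ozawa--Yokota \cite{OY19}), and Gigli--Vincini \cite{GV24} extended the convergence theory for heat flows and spectra to this topology. Further recent convergence theorems are in \cite{NRV25,SY26}.

These results concern sequences and give no modulus of continuity. Estimates exist in special situations. E.~Milman \cite{M09} bounds the spectral gap of a non-negatively curved space by its concentration, which amounts to a comparison with the one-point space. Burago--Ivanov--Kurylev \cite{BIK19} treat Laplacians defined by averaging over balls of a fixed radius. We address the following two questions.
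\begin{itemize}
\item[(Q1)] If two RCD$(K,\infty)$ spaces are $\e$-close for $\dc$, how close are their heat semigroups?
\item[(Q2)] If drifts are added, how close are the diffusions and their invariant measures?
\end{itemize}
To our knowledge, no rate was available for $\dc$, and no dimension-free rate for measured Gromov convergence.

The main result, Theorem \ref{thm:main}, answers (Q1). For every $\alpha<1$,
\begin{equation}\label{intro1}
\|H^1_t-H^2_t\|_{L^\infty\to L^1}\le C(\alpha,K)\,\frac{\e^\alpha}{\sqrt t},\qquad 0<t\le1,
\end{equation}
where the two heat semigroups act on the coupling. Nothing is assumed on the dimension, the diameter or the volume of balls. If $K>0$ or the diameters are bounded, it follows that the eigenvalues are $\alpha$-H\"older functions of the space for $\dc$ (Theorem \ref{thm:eig}). In the same setting, Theorem \ref{thm:inv} answers (Q2) for bounded measurable drifts:
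\begin{equation}\label{intro2}
\|\rho_1-\rho_2\|_{L^1}\le C(\e+\varkappa)^\alpha .
\end{equation}
Here $\varkappa$ is a weak distance between the drifts, and their divergences play no role. The unbounded drifts also allowed in \cite{Su18} are not treated. The range $\alpha<1$ is optimal for the heat flow, the eigenvalues and the invariant measures (Example \ref{ex:sharp}).

The proof uses the Hamilton--Jacobi equation $\partial_\tau\phi+\frac12|\nabla\phi|^2=0$, which expresses an energy through values of functions. This use of the equation is due to Ambrosio--Gigli--Savar\'e \cite{AGS14}, and the propagation of Laplacian bounds along it to Mondino--Semola \cite{MS21} and Gigli \cite{G23}. Two difficulties have to be overcome.

First, a solution is built from a continuum of distance functions, while $\dc$ allows only a few Lipschitz functions to be transferred at once. In Section \ref{sec:HJ} we round the initial datum to finitely many values, with a random offset. We show that the resulting solution obeys, on average, a Laplacian bound independent of the number of values and of the dimension.

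Second, transferring a solution over a time $\tau$ costs $\e/\tau$, while the solution moves away from its initial datum by $\tau$. Balancing these errors loses a power of $\e$. In Section \ref{sec:main} we keep $\tau$ only logarithmically small, and compare the second error \emph{between the two spaces} by means of the very estimate being proved. The best constant $A$ in that estimate then satisfies $A\le A/2+|\log\e|^C$.

\section{Notation and Preliminary Results}
\subsection{RCD Spaces and the Heat Semigroup}
By an RCD$(K,\infty)$ space we mean a complete separable metric space with a Borel \emph{probability} measure of full support satisfying the condition of \cite{AGS14b,AGMR15}. Such a space is a length space. We set
$$k=\max\{-K,0\},\qquad T=1/(4+4k).$$
We write $(f,g)=\int fg$, $\Gamma(f,g)=\langle\nabla f,\nabla g\rangle$ and $\E(f,g)=\int\Gamma(f,g)\,dm$, and omit a repeated argument. The generator of $\E$ is $\Delta$; the factor $1/2$ of \cite{Su18} is dropped. The exponent conjugate to $q$ is $q'$. Put
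$$H_t=e^{t\Delta},\qquad J_t=(1-t\Delta)^{-1}=\int_0^\infty e^{-z}H_{zt}\,dz,\qquad D_t=J_t-1=t\Delta J_t .$$
Let $p_t(x,dy)$ be the heat kernel. Let $\Pi_t$ be the symmetric probability measure on $X^2$ with $(f,J_tg)=\int f(x)g(y)\,d\Pi_t$. We use the following facts.
\begin{itemize}
\item[(H1)] There is a coupling of $p_t(x,\cdot)$ and $p_t(y,\cdot)$ concentrated on $\{d(x',y')\le e^{kt}d(x,y)\}$ \cite{Sa14}. Hence $\Lip(J_tf)\le2\Lip(f)$ for $t\le T$.

\item[(H2)] For $1<p<\infty$ there are $c_p,C_p>0$ with $\|\lambda(\lambda-\Delta)^{-1}\|_{p\to p}\le C_p$ for $|\arg\lambda|\le\frac\pi2+c_p$. This holds for every symmetric Markov semigroup \cite{St70}.

\item[(H3)] For $1<p\le\infty$ and $t\le1$,
$$\|\nabla H_tf\|_p+\|\nabla J_tf\|_p\le C(p,K)\,t^{-1/2}\|f\|_p .$$
For $p=\infty$ this bounds the Lipschitz constants. For $p\ge2$ it follows from the reverse Poincar\'e inequality \cite{AGS15}. For $p<2$ and $u=H_tf$ with $f$ bounded between positive constants, it follows from (H2), H\"older's inequality and $(p-1)\int u^{p-2}\Gamma(u)\,dm=-(u^{p-1},\Delta u)$.

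\item[(H4)] If $0<c\le g\le1$ and $t\le T$, then $\Lip(\log H_tg)\le2\sqrt{\log(1/c)/t}$. Indeed, Wang's Harnack inequality, proved in this setting by Li \cite{Li16}, gives
$$(H_tg(x))^p\le H_tg(y)\exp\Bigl(\frac{p}{p-1}\frac{d(x,y)^2}{t}\Bigr),\qquad p>1.$$
Optimizing in $p$ shows that $\sqrt{-\log H_tg}$ is $t^{-1/2}$-Lipschitz.

\item[(H5)] If $w$ is bounded and $1$-Lipschitz, then
$$\int\exp\Bigl(\frac{|w(x)-w(y)|}{2\sqrt t}\Bigr)d\Pi_t\le3 .$$
This follows by integrating Davies' bound $\|e^{-\lambda w}H_te^{\lambda w}\|_{2\to2}\le e^{\lambda^2t}$ \cite{D89} in time.
\end{itemize}
For such $w$, Jensen's inequality gives $\int\exp(|D_hw|/2\sqrt h)\,dm\le3$. Splitting at the level $4\sqrt h\log(1/h)$, we obtain
\begin{equation}\label{L2L1}
\|D_hw\|_1\le C\sqrt h,\qquad \|D_hw\|_2^2\le 4\sqrt h\log(1/h)\|D_hw\|_1+Ch^2\qquad(h\le1/2).
\end{equation}
Also, $H_hf-f$ has mean zero and $h\mapsto\|H_hf-f\|_1$ is continuous and subadditive. Therefore
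\begin{equation}\label{subadd}
\|D_hf\|_1\le2h\,\liminf_{h'\downarrow0}\frac1{h'}\int(H_{h'}f-f)_+\,dm,\qquad h>0 .
\end{equation}

\subsection{Hopf--Lax Semigroup}
For bounded $f$ let $Q_\tau f(x)=\inf_y\{f(y)+d(x,y)^2/2\tau\}$. On a length space $\{Q_\tau\}$ is a semigroup, it does not increase Lipschitz constants, and $0\le f-Q_\tau f\le\tau\Lip(f)^2/2$. For bounded Lipschitz $f$, we write $\Delta f\le c$ if $-\E(f,g)\le c\int g\,dm$ for all non-negative $g\in W^{1,2}$. Equivalently, $H_hf\le f+ch$ for all $h>0$.

\begin{thm}[Gigli \cite{G23}]\label{thm:G}
Let $f$ be bounded and Lipschitz with $\Delta f\le c$, and let $\tau>0$. Then $\Delta Q_\tau f\le c+2k\osc f$. Moreover there is a Borel map $F:X\to X$ such that
$$Q_\tau f(x)=f(F(x))+\frac{d(x,F(x))^2}{2\tau}\quad m\text{-a.e.},\qquad F_\#m\le e^{\tau(c+2k\osc f)}m .$$
\end{thm}

The next lemma is a form of the metric Brenier theorem of \cite{AGS14}.

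\begin{lem}\label{lem:HJ}
For $f$ as in Theorem \ref{thm:G} and $0<\tau_1<\tau_2$,
$$\int(Q_{\tau_1}f-Q_{\tau_2}f)\,dm\le\frac12\int_{\tau_1}^{\tau_2}\E(Q_\tau f)\,d\tau .$$
\end{lem}
\begin{proof}
The function $\tau\mapsto\int Q_\tau f\,dm$ is Lipschitz. Using $F(x)$ as a competitor at nearby times, we see that its derivative, where it exists, equals $-\int d(x,F(x))^2dm/2\tau^2$. It thus suffices to show that $\int d(x,F(x))^2d\mu_0\le\tau^2\int\Gamma(Q_\tau f)\,d\mu_0$ when $\mu_0$ is the normalized restriction of $m$ to a ball.

Let $\mu_1=F_\#\mu_0$ and let $W$ be the $L^2$-Wasserstein distance between $\mu_0$ and $\mu_1$. The definition of $Q_\tau$ shows that $F$ is an optimal map and that $\int Q_\tau f\,d\mu_0=\int f\,d\mu_1+W^2/2\tau$. Both measures have bounded density and bounded support, so they are joined by a geodesic $(\mu_z)$ with uniformly bounded densities \cite{AGS14b,AGMR15}. Since $\int Q_\tau f\,d\mu_z\le\int f\,d\mu_1+(1-z)^2W^2/2\tau$, we have
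$$\frac{(2z-z^2)W^2}{2\tau}\le\int Q_\tau f\,d(\mu_0-\mu_z)\le W\int_0^z\Bigl(\int\Gamma(Q_\tau f)\,d\mu_{z'}\Bigr)^{1/2}dz' .$$
Divide by $z$ and let $z\downarrow0$, using the weak$^*$ convergence of the densities.
\end{proof}

\subsection{Observable Distance}
\begin{defn}
A coupling $\pi$ of $(X_1,d_1,m_1)$ and $(X_2,d_2,m_2)$ is an \emph{$\e$-coupling} if, for every $1$-Lipschitz function $f$ on either space, there is a $1$-Lipschitz function $f'$ on the other one with $\pi(|f-f'|>\e)\le\e$. We call $f'$ a \emph{partner} of $f$. The observable distance $\dc(X_1,X_2)$ is the infimum of those $\e$ for which an $\e$-coupling exists.
\end{defn}
This agrees with the definition by parameters in \cite{Gr99,Sh16}, since every coupling is an image of Lebesgue measure on $[0,1)$. By the theorems of Strassen and McShane, $\dc$ is at most the Gromov--Prokhorov distance. All estimates below therefore apply to measured Gromov convergence as well.

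Partners of general Lipschitz functions are defined by scaling. By truncation, a partner can be chosen with values in any closed interval containing the values of $f$.

Functions on $X_i$ are regarded as functions on $(X_1\times X_2,\pi)$, and norms and pairings refer to $\pi$. Let $P_i$ be the conditional expectation onto functions on $X_i$. Semigroups and resolvents of $X_i$ are extended to $L^p(\pi)$ by composition with $P_i$; thus $H^i_t$ and $J^i_t$ stand for $H^i_tP_i$ and $J^i_tP_i$.

\section{Construction of Quantized Hamilton--Jacobi Solutions}\label{sec:HJ}
In this section we work on a single RCD$(K,\infty)$ space, and $C$ denotes absolute constants. Fix $0<r\le\sqrt T$, $0<s\le1/21$ and an integer $N\ge1/s$. Put $\tau_0=sr$ and $\nu=r/N$. Let $a>0$ and $0<\gamma\le\nu\min\{a,1\}/8$, and let $u\in\mathcal D(\Delta)$ satisfy
\begin{equation}\label{hypu}
|u|\le r,\quad\Lip(u)\le2,\quad|\Delta u|\le2/r,\quad\|\Delta u\|_1\le a/r,\quad m(|u|>\gamma)\le a .
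\end{equation}
Let $v=Q_{\tau_0}u$, and let $S(z)=\nu\lceil z/\nu\rceil$ be the staircase function. For $\theta\in[\nu/3,2\nu/3]$ and $\tau\in[\tau_0,2\tau_0]$ define
\begin{equation}\label{defphi}
\phi=\phi^\theta_\tau=Q_\tau\bigl(S(v-\theta)\bigr)=\min_{|j|\le N}\Bigl(j\nu+\frac{\delta_j^2}{2\tau}\Bigr),\qquad
\delta_j=\min\bigl\{2r,\ d(\cdot,\{v\le\theta+j\nu\})\bigr\}.
\end{equation}
The truncation at $2r$ does not affect the minimum, because $\delta_N=0$. Thus $\phi$ is a function of only $2N+1$ Lipschitz functions. We denote by $\Av$ the average over $(\theta,\tau)$ in the rectangle above.

\begin{prop}\label{prop:HJ}
Let $w=\phi-u$. The following hold.
\begin{itemize}
\item[(i)] There is a set $\Omega$, independent of $(\theta,\tau)$, with $m(\Omega)\le Ca$ and $\phi=\delta_0=0$ outside $\Omega$. Moreover $|\phi|\le r$, $\Lip(\phi)\le5$, $|w|\le7\tau_0$ and $\|w\|_1\le C\tau_0a$.
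\item[(ii)] For every $h>0$,
$$\Av\|D_hw\|_1\le Ca\min\Bigl\{\frac h{\tau_0},\ \frac hr+\nu,\ \tau_0\Bigr\}.$$
\item[(iii)] $\displaystyle\frac2{\tau_0}\Av\int(\phi^\theta_{\tau_0}-\phi^\theta_{2\tau_0})\,dm\le\Av\,\E(\phi)$.
\end{itemize}
\end{prop}
The essential point is that the first bound in (ii) does not depend on $N$.

\begin{proof}
For $n\ge12$ let $S_n$ be the convolution of $S$ with a smooth probability density supported in $[0,\nu/n]$. Put $\phi^n=\phi^{n,\theta}_\tau=Q_\tau(S_n(v-\theta))$. As functions of $\theta\in\R$, both $\phi$ and $\phi^n$ are non-increasing and drop by $\nu$ over each interval of length $\nu$. Since $\phi^{\theta+\nu/n}_\tau\le\phi^{n,\theta}_\tau\le\phi^\theta_\tau$, we have
\begin{equation}\label{approx}
\int_{\nu/3}^{2\nu/3}|\phi^{n,\theta}_\tau(x)-\phi^\theta_\tau(x)|\,d\theta\le\nu^2/n\qquad\text{for all }x,\tau .
\end{equation}
For times at most $r$, Theorem \ref{thm:G} applied to $u$ gives $F_\#m\le e^3m$.

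\smallskip\noindent\emph{Step 1: proof of (i).} Let $\Sigma$ be $S(\cdot-\theta)$ or $S_n(\cdot-\theta)$. It satisfies $|\Sigma(z)-z|\le\nu$ and vanishes on $(-\nu/4,\nu/4)$. If $z$ is a better competitor than $x$ in the definition of $Q_\tau\Sigma(v)(x)$, then $d(x,z)^2/2\tau\le2\nu+2d(x,z)$, so $d(x,z)\le5\tau$. Hence $\phi$ and $\phi^n$ are $5$-Lipschitz. The bound $|\phi|\le r$ is clear from \eqref{defphi}.

Set $\Omega=\{u>\gamma\}\cup\{Q_ru<-\gamma\}$. Since $Q_ru\ge u\circ F$ a.e., we have $m(\Omega)\le Ca$. Let $x\notin\Omega$. Then $Q_\tau\Sigma(v)(x)\le\Sigma(u(x))=0$ and $\delta_0(x)=0$. If $Q_\tau\Sigma(v)(x)<0$, there is $z$ with $v(z)\le-\nu/4$ and $d(x,z)^2/2\tau<|v(z)|+\nu\le5|v(z)|$. This gives
$$Q_ru(x)\le Q_{10\tau}v(x)<v(z)/2\le-\gamma,$$
a contradiction. So $\phi=\phi^n=0$ outside $\Omega$.

Let $\bar\phi=Q_\tau v=Q_{\tau+\tau_0}u$. Then $|\phi-\bar\phi|\le\nu$ and $|\bar\phi-u|\le6\tau_0$ everywhere, while $|u|,|\bar\phi|\le\gamma$ outside $\Omega$. This proves (i), the third bound in (ii), and $\|\phi-\bar\phi\|_1\le C\nu a$.

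\smallskip\noindent\emph{Step 2: the second bound in (ii).} Let $y=F(x)$ be a minimizer for $\bar\phi(x)$. By (H1),
$$(H_h\bar\phi-\bar\phi)(x)\le(H_hu-u)(y)+(e^{2kh}-1)\frac{d(x,y)^2}{2(\tau+\tau_0)},$$
and the last fraction is at most $|u(x)|+|u(y)|$. By \eqref{subadd},
$$\|D_h\bar\phi\|_1\le Ch(\|\Delta u\|_1+k\|u\|_1)\le Cha/r.$$
We conclude using $\|D_hu\|_1\le ha/r$ and $\|\phi-\bar\phi\|_1\le C\nu a$.

\smallskip\noindent\emph{Step 3: the first bound in (ii).} Choose a sequence $h\downarrow0$ along which $(H_hu^j-u^j)/h\to\Delta(u^j)$ a.e.\ for $j=1,\dots,4$. By Taylor's formula, a.e.\ point $y$ has the following property: for every smooth $\Xi:\R\to\R$, along this sequence,
\begin{equation}\label{gen}
\frac1h\int\bigl[\Xi(u(y')-u(y))-\Xi(0)\bigr]p_h(y,dy')\to\Xi'(0)\Delta u(y)+\Xi''(0)\Gamma(u)(y).
\end{equation}
Also, $|\nabla u|(y)$ is at most the descending slope of $u$ at a.e.\ $y$, because this slope is an upper gradient \cite{AGS14}.

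Fix $n,\theta,\tau$ and let $\Sigma=S_n(\cdot-\theta)$. By Theorem \ref{thm:G} and the chain rule, the Laplacians of $v$, $\Sigma(v)$ and $\phi^n$ are bounded above, by constants which may depend on $n$. Applying Theorem \ref{thm:G} twice, we find for a.e.\ $x$ a minimizer $z$ for $\phi^n(x)$ and a minimizer $y$ for $v(z)$ such that $y$ has the two properties above. Put
$$\ell=d(z,y),\qquad\ell_1=d(x,z),\qquad\sigma=\Sigma'(v(z)).$$
By minimality, $|\nabla u|(y)\le\ell/\tau_0$, $\ell\le4\tau_0$ and $\ell_1\le5\tau$.

Since $X$ is a length space and $\Sigma$ is non-decreasing, for all $x',y'\in X$ and $p,p_1\in\R$ with $p+p_1\ge d(x',y')$ we have
\begin{equation}\label{comp}
\phi^n(x')\le\Sigma\Bigl(u(y')+\frac{p^2}{2\tau_0}\Bigr)+\frac{p_1^2}{2\tau}.
\end{equation}
Equality holds for $(x,y,\ell,\ell_1)$. Varying $p$ with $p+p_1$ fixed gives $\sigma\ell/\tau_0=\ell_1/\tau$.

Let $\beta=\tau_0/\ell$ if $\ell>0$, and $\beta=0$ otherwise. Integrate \eqref{comp} against the coupling in (H1), with the choice
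$$\xi=u(y')-u(y),\qquad p=\ell-\beta\xi,\qquad p_1=\ell_1+\beta\xi+(e^{kh}-1)(\ell+\ell_1).$$
By \eqref{gen}, we get
$$\limsup_{h}\frac{(H_h\phi^n-\phi^n)(x)}h\le\Xi'(0)\Delta u(y)+\Xi''(0)\Gamma(u)(y)+\frac{k\ell_1(\ell+\ell_1)}\tau,$$
where
$$\Xi(\xi)=\Sigma\Bigl(u(y)+\xi+\frac{(\ell-\beta\xi)^2}{2\tau_0}\Bigr)+\frac{(\ell_1+\beta\xi)^2}{2\tau}.$$
If $\ell>0$, the argument of $\Sigma$ equals $v(z)+\beta^2\xi^2/2\tau_0$, so that $\Sigma''$ does not enter:
$$\Xi'(0)=\sigma,\qquad\Xi''(0)=\beta^2\Bigl(\frac\sigma{\tau_0}+\frac1\tau\Bigr),\qquad\beta^2\Gamma(u)(y)\le1.$$
If $\ell=0$, then $\Xi'(0)=\sigma$ and $\Gamma(u)(y)=0$. In both cases the upper limit is at most $C(1+\sigma)/\tau_0$. For a.e.\ $x\notin\Omega$ it is at most $0$, by \eqref{gen} at the point $x$. Indeed, $\phi^n\le\Sigma(u)$ with equality at $x$, and $\Sigma$ vanishes near $u(x)$.

The difference quotients are bounded above, so Fatou's lemma and \eqref{subadd} yield
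$$\|D_h\phi^n\|_1\le\frac{Ch}{\tau_0}\int_\Omega(1+\sigma)\,dm\qquad\text{for all }h>0.$$
Using $z$ as a competitor for nearby $\theta$ shows that $\sigma=-\partial_\theta\phi^{n,\theta}_\tau(x)$ whenever this derivative exists. The average of $\sigma$ over $\theta$ is therefore at most $3$, and
\begin{equation}\label{lapn}
\Av\|D_h\phi^n\|_1\le Cha/\tau_0 .
\end{equation}
By \eqref{approx} the same holds for $\phi$, and hence for $w$.

\smallskip\noindent\emph{Step 4: proof of (iii).} By Lemma \ref{lem:HJ}, (iii) holds for $\phi^n$. The spectral theorem gives $\Av\,\E(\phi^n)=\int_0^\infty h^{-2}\Av\|D_h\phi^n\|_2^2\,dh$. By \eqref{L2L1} and \eqref{lapn}, the integrand is $O(h^{-1/2}\log(1/h))$ near $0$, and it is $O(h^{-2})$ near $\infty$, uniformly in $n$. We conclude by \eqref{approx} and dominated convergence.
\end{proof}

\section{Stability of Heat Semigroups}\label{sec:main}
In this section the main result is proved. From now on, $X_1$ and $X_2$ are RCD$(K,\infty)$ spaces and $\pi$ is an $\e$-coupling of them.

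\begin{thm}\label{thm:main}
For every $\alpha\in(0,1)$ there are $q=q(\alpha)\in(2,\infty)$ and $C=C(\alpha,K)$ such that the following hold.
\begin{itemize}
\item[(i)] If $w$ is a function on $X_1$ or on $X_2$ with $|w|\le1$ and $\Lip(w)\le1$, then
$$\|J^1_tw-J^2_tw\|_1\le C\e^\alpha,\qquad0<t\le T .$$
\item[(ii)] For $0<t\le1$,
$$\|J^1_t-J^2_t\|_{q\to q'}+\|H^1_t-H^2_t\|_{q\to q'}\le C\e^\alpha t^{-1/2}.$$
\end{itemize}
\end{thm}
Since $\pi$ is a probability measure, (ii) remains true for all larger $q$, including $q=\infty$.

\subsection{The Constant to be Estimated}
Fix $\eta\in(0,1/4)$ with $1-2\eta>\alpha$. Constants $C$ now depend only on $\eta$ and $K$. The operators involved are contractions, so we may assume that $\e$ is small in terms of $\eta$ and $K$. Set
$$\Lambda=\log^2(1/\e),\quad M=\Lambda^{5/\eta},\quad s=M^{-1/\eta},\quad N=\lceil s^{-1/\eta}\rceil,\quad\omega(t)=\e\,(t/\e^2)^\eta .$$
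The symbol $\Lambda_*$ denotes any quantity bounded by $\Lambda^C$. A number is \emph{negligible} if it is $O(\e^p)$ for every $p$, uniformly in the data. A function is negligible if its $L^1$-norm is. By (H5), for a Lipschitz function with $|w|\le\Lambda_*$,
\begin{equation}\label{tail}
|w(x)-w(y)|\le\Lambda\sqrt t\,\Lip(w)\quad\text{outside a set of negligible $\Pi_t$-measure}.
\end{equation}
In particular $|D_tw|\le\Lambda\sqrt t\,\Lip(w)$ up to a negligible function.

For $t\in[\e^2,T]$ define
$$[g]_t=\|g\|_1+\sqrt t\,\|g\|_\infty,\qquad\|F\|_{(t)}=\sup\{(F,g):[g]_t\le1\}.$$
The norm $\|\cdot\|_{(t)}$ is non-increasing in $t$ and is contracted by $P_i$, $H^i_h$ and $J^i_h$. It satisfies
$$\tfrac12\|F\|_1\le\|F\|_{(t)}\le\min\{\|F\|_\infty,\ t^{-1/2}\|F\|_1\}.$$

A \emph{pair of size $n\ge1$} is a couple $\mathbf w=(w_1,w_2)$ of functions on $X_1$ and $X_2$ with
$$|w_i|\le n,\qquad\Lip(w_i)\le n,\qquad\pi(|w_1-w_2|>n\e)\le n\e .$$
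Put $E_t\mathbf w=D^1_tw_1-D^2_tw_2$. Let $A<\infty$ be the least constant such that
\begin{equation}\label{defA}
\|E_t\mathbf w\|_{(t)}\le A\,\omega(t)\qquad\text{for all $t\in[\e^2,T]$ and all pairs of size $1$}.
\end{equation}
We shall prove that $A\le\Lambda_*$. The first lemma shows that only the better member of a pair affects the coefficient of $A$.

\begin{lem}\label{lem:partner}
Let $\mathbf w$ be a pair of size $n\le\Lambda_*$. Suppose that $|w_i|\le c$ and $\Lip(w_i)\le c$ for one index $i$, where $1\le c\le n$. Then
$$\|E_t\mathbf w\|_{(t)}\le cA\omega(t)+\Lambda_*\e,\qquad t\in[\e^2,T].$$
\end{lem}
\begin{proof}
Say $i=1$. Choose a partner $w'$ of $w_1$ such that $(w_1,w')/c$ has size $1$. It remains to estimate $D^2_t\zeta$ for $\zeta=w'-w_2$. Write $\zeta=\zeta'+\zeta''$, where $\zeta'$ is the truncation of $\zeta$ at $\pm2n\e$. Then $|D^2_t\zeta'|\le4n\e$. The function $\zeta''$ is $2n$-Lipschitz and vanishes outside a set of measure $2n\e$. Hence, by \eqref{tail},
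\[\|D_t^2\zeta''\|_1\le\int|\zeta''(x)-\zeta''(y)|\,d\Pi_t\le\Lambda_*\e\sqrt t .\qedhere\]
\end{proof}

\subsection{Comparison of Quadratic Forms}
Let $\E^t_i(f,g)=-t^{-1}(D^i_tf,g)$ be the Yosida approximation of $\E_i$.

\begin{lem}\label{lem:form}
Let $t=r^2\in[\e^2,T]$ and $a\ge r$. Let $\mathbf f$ be a pair of size $3$ with $|f_i|\le r$ and $\Lip(f_i)\le1$. Assume that the closed $\Lambda r$-neighbourhood of $\{f_i\ne0\}$ has $m_i$-measure at most $a$, for $i=1,2$. Then
$$|\E^t_1(f_1)-\E^t_2(f_2)|\le\frac ar\bigl(C\Lambda s^\eta A\omega(t)+\Lambda_*\e\bigr).$$
\end{lem}
\begin{proof}
By symmetry it suffices to bound $\E^t_2(f_2)-\E^t_1(f_1)$ from above. Let $u_i=J^i_tf_i$. By \eqref{tail}, applied to the truncated distance from $\{f_1\neq0\}$, the function $u_1$ is negligible outside the neighbourhood in the statement. Since $\Delta u_1=(u_1-f_1)/t$, it follows that $u_1$ satisfies \eqref{hypu} with $\gamma=\e^3$ and with $2a$ in place of $a$. Let $\phi_1=\phi^\theta_\tau$, $\delta_j$, $\Omega$ and $w=\phi_1-u_1$ be as in Section \ref{sec:HJ}.

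\smallskip\noindent\emph{Step 1: transfer of the solution.} Fix $\theta$ and take a partner of each $\delta_j$. Subtract $\e$ from it if $j\ge0$, add $\e$ if $j<0$, and truncate to $[0,2r]$. This gives $1$-Lipschitz functions $\delta_j'$ on $X_2$, and we take $\delta_N'=0$. Outside a set $Z$ with $\pi(Z)\le(2N+1)\e$,
$$|\delta_j'-\delta_j|\le2\e,\qquad\delta'_j\le\delta_j\ \ (j\ge0),\qquad\delta_j'\ge\delta_j\ \ (j<0).$$
Define $\phi_2=\min_j\bigl(j\nu+(\delta_j')^2/2\tau\bigr)$. Then $|\phi_2|\le r$, and $\boldsymbol\phi=(\phi_1,\phi_2)$ is a pair of size $\Lambda_*$. By Proposition \ref{prop:HJ}(i), both functions vanish outside $\Omega\cup Z$. Since $a\ge r$, and by the assumption on $\mathbf f$,
\begin{equation}\label{L1close}
\|\phi_1-\phi_2\|_1+\|f_1-f_2\|_1\le\Lambda_*\e a .
\end{equation}
By locality of the gradient, $\Gamma_2(\phi_2)\le-2\partial_\tau\phi_2$ for a.e.\ $(x,\tau)$. Hence
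\begin{equation}\label{sub}
\frac1{\tau_0}\int_{\tau_0}^{2\tau_0}\E_2(\phi_2)\,d\tau\le\frac2{\tau_0}\int(\phi^\theta_{\tau_0}-\phi^\theta_{2\tau_0})\,dm_1+\Lambda_*\e\frac ar .
\end{equation}

\smallskip\noindent\emph{Step 2: an identity.} The functional $\mathcal F_i(\varphi)=\E_i(\varphi)+t^{-1}\|\varphi-f_i\|_2^2$ attains its minimum $\E^t_i(f_i)$ at $u_i$. For $\lambda\ge0$ we have
$$\lambda+t^{-1}=\int_0^t\Bigl(\frac{\lambda+t^{-1}}{1+h\lambda}\Bigr)^2dh.$$
The spectral theorem therefore gives
\begin{equation}\label{ident}
\E^t_2(f_2)-\E^t_1(f_1)=\mathcal F_2(\phi_2)-\mathcal F_1(\phi_1)+\int_0^t\bigl(\|V^1_h\|_2^2-\|V^2_h\|_2^2\bigr)dh,
\end{equation}
where
$$V^i_h=(t^{-1}-\Delta_i)J^i_h(\phi_i-u_i)=-h^{-1}D^i_h\phi_i+t^{-1}J^i_h(\phi_i-f_i).$$
We bound the right-hand side of \eqref{ident} and average, first in $\tau$ and then in $\theta$. The bounds involve $\phi_1$ only, so the partners need not depend measurably on $\theta$. By \eqref{L1close}, \eqref{sub} and Proposition \ref{prop:HJ}(iii), the term $\mathcal F_2(\phi_2)-\mathcal F_1(\phi_1)$ contributes at most $\Lambda_*\e a/r$.

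\smallskip\noindent\emph{Step 3: the range $h\le\e^2$.} We have $V^1_h=-h^{-1}D^1_hw+t^{-1}J^1_hw$ and $\Lip(w)\le7$. By \eqref{L2L1} and Proposition \ref{prop:HJ},
$$\Av\|V^1_h\|_2^2\le C\Bigl(\frac a{\tau_0}\frac{\log(1/h)}{\sqrt h}+1+\frac at\Bigr).$$
This range therefore contributes at most $\Lambda_*\e a/r$.

\smallskip\noindent\emph{Step 4: the range $\e^2\le h\le t$.} Here we use $\|V^1_h\|_2^2-\|V^2_h\|_2^2\le2(V^1_h,V^1_h-V^2_h)$ and
$$V^1_h-V^2_h=-h^{-1}E_h\boldsymbol\phi+t^{-1}\bigl[E_h\boldsymbol\phi-E_h\mathbf f+(\phi_1-\phi_2)-(f_1-f_2)\bigr].$$
The last two differences are bounded by $2r$, and by $\Lambda_*\e$ outside a set of measure $\Lambda_*\e$. Their $\|\cdot\|_{(h)}$-norms are thus at most $\Lambda_*\e r/\sqrt h$. Writing $h=zt$ and using Lemma \ref{lem:partner}, we get
\begin{equation}\label{Vdiff}
\|V^1_h-V^2_h\|_{(h)}\le h^{-1}\bigl(CA\omega(t)z^\eta+\Lambda_*\e\bigr).
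\end{equation}
Put
$$\Upsilon(z)=\min\Bigl\{1,\frac sz\Bigr\}+\min\Bigl\{\frac1s,\frac1{Nz}\Bigr\}.$$
Proposition \ref{prop:HJ} gives $\Av\|V^1_h\|_1\le C\Upsilon(z)a/r$. By \eqref{tail} and $|w|\le7\tau_0$, we also have
$$\sqrt h\,|V^1_h|\le C\Lambda\min\{1,s/\sqrt z\}\le C\Lambda\Upsilon(z)$$
up to a negligible function. Hence $V^1_h$ differs by a negligible function from a truncation $g_h$ with $\Av[g_h]_h\le C\Lambda\Upsilon(z)a/r$. Since $|V^i_h|\le C\e^{-2}$, we may replace the first factor $V^1_h$ by $g_h$. By \eqref{Vdiff}, this range contributes at most
$$C\Lambda\frac ar\,A\omega(t)\int_0^1\Upsilon(z)z^{\eta-1}dz+\Lambda_*\e\frac ar .$$
The integral is at most $C\bigl(s^\eta+s^{-1}(s/N)^\eta\bigr)\le Cs^\eta$, by the choice of $N$.
\end{proof}

\subsection{Localization}
The next lemma turns the quadratic estimate into an estimate for a smoothed version of $E_t\mathbf w$. We localize in the values of functions, since coverings by balls would bring in the dimension.

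\begin{lem}\label{lem:loc}
Let $t=r^2\in[\e^2,T/\Lambda^4]$, and let $\mathbf w$ be a pair of size $2$ with $|w_i|\le1$ and $\Lip(w_i)\le1$. Then
$$\|H^1_{\Lambda^4t}E_t\mathbf w\|_{(t)}\le C\Lambda^2s^\eta A\omega(t)+\Lambda_*\e .$$
\end{lem}
\begin{proof}
Let $\Theta$ denote any quantity of the form on the right-hand side. By duality, it suffices to show that $|(E_t\mathbf w,H^1_{\Lambda^4t}g)|\le\Theta\,(\|g\|_1+r)$ for functions $0\le g\le1$ on $X_1$. As $E_t\mathbf w$ has mean zero, we may replace $g$ by $(g+r)/2$. By (H4), we can then write $H^1_{\Lambda^4t}g=e^{Y_1}$ with $Y_1\le0$ and $\Lip(Y_1)\le1/(\Lambda r)$. Let $Y_2$ be a partner of $Y_1$, so that $\Lip(Y_2)\le1/(\Lambda r)$ and $\pi(|Y_1-Y_2|>\e/(\Lambda r))\le\e$.

Let $\chi(y)=(1-|y|)_+$ and $\zeta(y)=\min\{1,(3-|y|)_+\}$. For $l=0,\dots,7$ let $\chi_l=\sum_{n\in\mathbb Z}\chi(\cdot-l-8n)$. Let $W_l$ be the continuous $8$-periodic function which vanishes at $l$ and has slope $1$ on $[l-2,l+2]$ and slope $-1$ on $[l+2,l+6]$. For integers $j\le0$ define
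$$f_i=f_i^{j,l}=r\,e^{Y_i-j}\chi(Y_i-j)\,\chi_l\Bigl(\frac{w_i}{\Lambda r}\Bigr),\qquad f_i'=r\,\zeta(Y_i-j)\,W_l\Bigl(\frac{w_i}{\Lambda r}\Bigr).$$
Then
\begin{equation}\label{partition}
e^{Y_1}=r^{-1}\sum_{j\le0}\sum_{l=0}^7e^jf_1^{j,l}.
\end{equation}

Suppose that $f_i(x)\ne0$, $|Y_i(x)-Y_i(y)|\le1$ and $|w_i(x)-w_i(y)|\le\Lambda r$. Then $w_i(y)-w_i(x)=\Lambda(f_i'(y)-f_i'(x))$. By \eqref{tail}, up to a negligible error,
$$(D^i_tw_i,f_i)=-\Lambda t\,\E^t_i(f_i',f_i).$$

The pairs $(\mathbf f\pm\mathbf f')/3$ satisfy the assumptions of Lemma \ref{lem:form} with $a=a_j=m_1(Y_1\ge j-5)+r$. Indeed, the neighbourhoods in question lie in $\{Y_i\ge j-4\}$, and $\e\le r$. Polarization gives
$$|(D^1_tw_1,f_1)-(D^2_tw_2,f_2)|\le\Theta ra_j.$$
Moreover $\|f_1-f_2\|_1\le C\e a_j$, so \eqref{tail} gives $|(D^2_tw_2,f_1-f_2)|\le\Lambda_*\e ra_j$. Thus $|(E_t\mathbf w,f_1^{j,l})|\le\Theta ra_j$. We conclude by \eqref{partition}, since $\sum_{j\le0}e^ja_j\le C(\|e^{Y_1}\|_1+r)$.
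\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Step 1: the bound on $A$.} Let $\mathbf w$ be a pair of size $1$. If $\e^2\le t\le M\e^2$, then $\|E_t\mathbf w\|_{(t)}\le\Lambda_*\e$ by \eqref{tail}.

Let $M\e^2\le t\le T$ and $t'=t/M$. Let $z_2$ be the truncation of $D^2_tw_2$ at $\pm\Lambda\sqrt t$. It is $3$-Lipschitz, bounded by $2$, and differs from $D^2_tw_2$ by a negligible function. Let $z_1$ be a partner of $z_2$ with the same bounds, so that $\|z_1-z_2\|_{(t)}\le\Lambda_*\e$. Define
$$w_i'=w_i+(1-M^{-1})z_i,\qquad\xi_i=D^i_{t'}w_i'-M^{-1}z_i .$$
On each space, the operator $U=1+(M-1)J_t=M(1-t'\Delta)J_t$ satisfies
$$UD_{t'}=D_t,\qquad U=M+(M-1)D_t,\qquad U^{-1}=1-(1-M^{-1})J_{t'} .$$
The first two identities give $U\xi_i=D^i_tw_i-z_i$. By the third, $\xi_2$ is negligible. Therefore, up to negligible functions,
$$E_t\mathbf w=\xi_1+(M-1)J^1_t\xi_1+(z_1-z_2),\qquad\xi_1=E_{t'}\mathbf w'-M^{-1}(z_1-z_2).$$
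Splitting the integral $J^1_t=\int_0^\infty e^{-z}H^1_{zt}\,dz$ at $z=\Lambda^4/M$, we obtain
$$\|E_t\mathbf w\|_{(t)}\le(1+\Lambda^4)\|E_{t'}\mathbf w'\|_{(t')}+M\|H^1_{\Lambda^4t'}E_{t'}\mathbf w'\|_{(t')}+\Lambda_*\e .$$
Lemmas \ref{lem:partner} and \ref{lem:loc} apply to $\mathbf w'/4$. Since $\omega(t')=\Lambda^{-5}\omega(t)$ and $Ms^\eta=1$, they give
$$\|E_t\mathbf w\|_{(t)}\le C\Lambda^{-1}A\omega(t)+\Lambda_*\e .$$
As $\omega(t)\ge\e$, we have shown that $A\le C\Lambda^{-1}A+\Lambda_*$. For small $\e$ this yields $A\le\Lambda_*$.

\smallskip\noindent\emph{Step 2: proof of (i).} For pairs of size $1$ and $t\in[\e^2,T]$ we now have $\|E_t\mathbf w\|_1\le\Lambda_*\e^{1-2\eta}\le C\e^\alpha$. For $t\le\e^2$ the same bound follows from \eqref{L2L1}. Complete $w$ to a pair of size $1$. Since $\|w_1-w_2\|_1\le3\e$, statement (i) follows.

\smallskip\noindent\emph{Step 3: proof of (ii).} Let $G^i_\lambda=(\lambda-\Delta_i)^{-1}P_i$ and $R_t=J^1_t-J^2_t$. The resolvent identity gives
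\begin{equation}\label{res}
G^1_\lambda-G^2_\lambda=\bigl(1+(t^{-1}-\lambda)G^1_\lambda\bigr)\,tR_t\,\bigl(1+(t^{-1}-\lambda)G^2_\lambda\bigr).
\end{equation}
In particular $2R_t=(1+J^1_t)R_{t/2}(1+J^2_t)$. Fix $\alpha'\in(\alpha,1)$. By (i) and (H3), $\|R_{t/2}J^i_t\|_{\infty\to1}\le C\e^{\alpha'}t^{-1/2}$ for $t\le T$. By symmetry of the operators, the same holds for $J^i_tR_{t/2}$. Hence
$$\|R_t\|_{\infty\to1}\le\tfrac12\|R_{t/2}\|_{\infty\to1}+C\e^{\alpha'}t^{-1/2}.$$
These norms are at most $2$, so iteration gives $\|R_t\|_{\infty\to1}\le C\e^{\alpha'}t^{-1/2}$ for $t\le T$. By \eqref{res} this extends to $t\le1$. Interpolation with $\|R_t\|_{2\to2}\le2$ proves the bound for $R_t$ in (ii), where $q$ is defined by $\alpha'(1-2/q)=\alpha$.

By (H2) for $q$ and $q'$, and by \eqref{res}, we have $\|G^1_\lambda-G^2_\lambda\|_{q\to q'}\le Ct\|R_t\|_{q\to q'}$ on a region $\{|\lambda|\ge1/t,\ |\arg\lambda|\le\frac\pi2+c\}$. The semigroup $H^i_t$ is the Cauchy integral of $e^{\lambda t}G^i_\lambda$ over the boundary of this region, along which $\int|e^{\lambda t}||d\lambda|\le C/t$. This proves the bound for $H^1_t-H^2_t$. \qed

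\section{Stability of Eigenvalues and Gradients}
In this section two consequences of Theorem \ref{thm:main} are derived. The first one uses the following condition, which is the geometric assumption of the stability theorem in \cite{Su18}.
\begin{itemize}
\item[(A)] Either $K>0$, or both spaces have diameter at most $D$.
\end{itemize}
Under (A), the Poincar\'e and log-Sobolev inequalities hold with constants depending only on $K$, respectively on $K$ and $D$, and the heat semigroups are hypercontractive (see \cite[Section 2]{Su18}). The spectrum $0=\lambda_0<\lambda_1\le\cdots$ of $-\Delta$ is discrete \cite{GMS15}.

\begin{thm}\label{thm:eig}
Assume (A), and let $\alpha\in(0,1)$. If $\lambda_n(X_1),\lambda_n(X_2)\le\bar\lambda$, then
$$|\lambda_n(X_1)-\lambda_n(X_2)|\le C(\alpha,K,D,\bar\lambda)\,\dc(X_1,X_2)^\alpha .$$
\end{thm}
\begin{proof}
Let $f$ lie in the span of the first $n+1$ eigenfunctions of $X_1$. Hypercontractivity gives $\|f\|_q\le C\|f\|_2$. By Theorem \ref{thm:main}(ii),
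$$(J^2_1f,f)\ge\bigl[(1+\lambda_n(X_1))^{-1}-C\e^\alpha\bigr]\|f\|_2^2.$$
By the min-max principle for $J^2_1$ on $L^2(\pi)$, the bracket is at most $(1+\lambda_n(X_2))^{-1}$. Exchange the two spaces, and let $\e\downarrow\dc(X_1,X_2)$.
\end{proof}

The second consequence is a quantitative form of the convergence of gradients in \cite{AH,GV24}. It does not need (A). We write $J^i=J^i_1$, and let $BL$ be the set of functions $\psi$ on $X_1$ with $|\psi|\le1$ and $\Lip(\psi)\le1$.

\begin{prop}\label{prop:Gamma}
For $\alpha\in(0,1)$, $\psi\in BL$ and $f,F\in L^\infty(\pi)$,
$$\bigl|\bigl(\psi,\ \Gamma_1(J^1f,J^1F)-\Gamma_2(J^2f,J^2F)\bigr)\bigr|\le C(\alpha,K)\,\e^\alpha\|f\|_\infty\|F\|_\infty .$$
\end{prop}
\begin{proof}
We may assume that $\e$ is small and, by polarization, that $f=F$ and $|F|\le1$. Since $\alpha$ is arbitrary, factors $\Lambda_*$ are harmless. For $r\in[\e,1]$, call $(u_1,u_2)$ \emph{$r$-regular} if
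$$|u_i|+\Lip(u_i)+r|\Delta_iu_i|\le\Lambda_*,\qquad\|u_1-u_2\|_1\le\Lambda_*\e^\alpha.$$
In this case $|D^i_hu_i|\le\Lambda_*h/r$, and Theorem \ref{thm:main}(i) gives $\|D^1_hu_1-D^2_hu_2\|_1\le\Lambda_*\e^\alpha$ for $h\le T$. Consider the spectral identity
$$\E(u,v)=-T^{-1}(D_Tu,v)+\int_0^T(D_hu,D_hv)\frac{dh}{h^2}$$
and split the integral at $h=\e^2$. For two $r$-regular couples this yields
\begin{equation}\label{bil}
|\E_1(u_1,v_1)-\E_2(u_2,v_2)|\le\Lambda_*\e^\alpha/r .
\end{equation}

Now let $u_i=J^iF$, a $1$-regular couple. Let $(\chi_1,\chi_2)$ be $r$-regular with $|\chi_i|\le\Lambda_*r$. The couples $r\cos(u_i/r)$ and $\chi_i\cos(u_i/r)$ are $r$-regular, and so are those with $\sin$ in place of $\cos$. On each space,
$$(\chi,\Gamma(u))=r\,\E\Bigl(\chi\cos\frac ur,\ r\cos\frac ur\Bigr)+r\,\E\Bigl(\chi\sin\frac ur,\ r\sin\frac ur\Bigr).$$
Hence \eqref{bil} gives $|(\chi_1,\Gamma_1(u_1))-(\chi_2,\Gamma_2(u_2))|\le\Lambda_*\e^\alpha$.

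Finally, complete $\psi_1=\psi$ to a pair of size $1$. By \eqref{L2L1} and $J_{h/2}-J_h=-\frac12J_{h/2}D_h$,
$$\psi_i=J^i_T\psi_i-\frac12\sum_hJ^i_{h/2}D^i_h\psi_i+O(\e)\quad\text{in }L^1,$$
where $h$ runs over the numbers $2^{-j}T\ge\e^2$ with $j\ge0$. Truncating $D^i_h\psi_i$ at $\pm\Lambda\sqrt h$ causes a negligible error. After this, by Theorem \ref{thm:main}(i), each of the $O(\log(1/\e))$ terms is a couple $(\chi_1,\chi_2)$ as above, with $r=\sqrt h$, or with $r=1$ for the first term. Since $\Gamma_i(u_i)\le C$ and $\|\psi_1-\psi_2\|_1\le3\e$, summation completes the proof.
\end{proof}

\section{Stability of Invariant Measures}
In this section (Q2) is answered. Let $\bb_i$ be measurable vector fields (derivations) on $X_i$ with $|\bb_i|\le B$. Let $\{T^i_t\}$ be the semigroup generated by $L_i=\Delta_i+\bb_i$ with domain $\mathcal D(\Delta_i)$. Under (A), there is a unique invariant probability measure $\mu_i=\rho_im_i$ with $\rho_i\in L^2(m_i)$ \cite[Theorem 4.1]{Su18}. The drifts are compared weakly, as operators acting on resolvents:
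\begin{equation}\label{kappa}
\varkappa=\sup\bigl\{|(\psi,\mathcal BF)|:\ \psi\in BL,\ \|F\|_\infty\le1\bigr\},\qquad\mathcal BF=\bb_1(J^1F)-\bb_2(J^2F).
\end{equation}

\begin{thm}\label{thm:inv}
Let $\alpha\in(0,1)$. The following hold.
\begin{itemize}
\item[(i)] $\|T^1_t-T^2_t\|_{\infty\to1}\le C(\alpha,K,B)\,(\e+\varkappa)^\alpha/t$ for $0<t\le1$.
\item[(ii)] Under (A), $\|\rho_1-\rho_2\|_{L^1(\pi)}\le C(\alpha,K,D,B)\,(\e+\varkappa)^\alpha$.
\end{itemize}
\end{thm}
Put $\delta=\e+\varkappa$; we may assume $\delta\le1/2$. Fix $q\ge4$ so large that Theorem \ref{thm:main}(ii) holds and $1-4/(q-2)>\alpha$. Two lemmas precede the proof.

\begin{lem}\label{lem:cons}
Let $\rho\in L^q(m_1)$ satisfy $\|\rho\|_q\le1$ and $|(\rho,L_1\phi)|\le\|\phi\|_{q'}$ for all $\phi\in\mathcal D(\Delta_1)$. Let $F\in L^q(m_2)$ with $\|F\|_q\le1$. Then
$$\|\rho-P_2\rho\|_1+|(\rho,\,L_1J^1F-L_2J^2F)|\le C(\alpha,K,B)\,\delta^\alpha .$$
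\end{lem}
\begin{proof}
We have $(H^1_h\rho-\rho,g)=\int_0^h(\rho,(L_1-\bb_1)H^1_zg)\,dz$. By (H3), this gives $\|H^1_h\rho-\rho\|_q\le C\sqrt h$ for $h\le1$. With $n=\lceil2\log_2(1/\delta)\rceil$, telescoping yields
$$\rho=\sum_{j=0}^n2^{-j/2}H^1_{2^{-j}}g_j+O(\delta)\ \text{ in }L^q,\qquad\|g_j\|_q\le C .$$
Truncate $F$ and each $g_j$ at the level $R=\delta^{-2/(q-2)}$. This changes them by $O(\delta)$ in $L^2$. We obtain $\tilde F$ and $\psi$ with
$$|\tilde F|\le R,\qquad|\psi|+\Lip(\psi)\le CnR,\qquad\|F-\tilde F\|_2+\|\rho-\psi\|_2\le C\delta .$$
Comparison with a partner gives $\|\psi-P_2\psi\|_1\le CnR\e$, which proves the first bound.

For the second, note that $\Delta_iJ^i=J^i-P_i$ and $(\rho,P_1F)=(\rho,F)=(\rho,P_2F)$. Therefore
$$(\rho,\,L_1J^1F-L_2J^2F)=(\rho,(J^1-J^2)F)+(\rho,\mathcal BF).$$
The first term is $O(\e^\alpha)$ by Theorem \ref{thm:main}. Since $\mathcal B$ is bounded on $L^2$, the second is at most $C\delta+CnR^2\varkappa\le C\delta^\alpha$ in absolute value.
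\end{proof}

\begin{lem}\label{lem:Poisson}
Assume (A), fix one of the two spaces, and drop its index. For every $f\in L^q(m)$ there is $\phi\in\mathcal D(\Delta)$ with
$$L\phi=f-\mu(f),\qquad\|\phi\|_q+\|\Delta\phi\|_q\le C(q,K,D,B)\|f\|_q .$$
Moreover $\int\rho^\lambda dm\le C(\lambda,K,D,B)$ for every $\lambda\in\R$.
\end{lem}
\begin{proof}
By \eqref{inv}, $|(\rho,\Delta\phi)|\le B\|\rho\|_2\|\nabla\phi\|_2$. Hence $\rho\in W^{1,2}$ and $\E(\rho,\phi)=(\rho,\bb(\phi))$ for all $\phi\in W^{1,2}$ (cf.\ \cite[Section 5]{Su18}). Let $Y$ be the truncation of $\log\rho$ at $\pm n$. Take $\phi=\Phi(\rho)$ with $\Phi'(z)=z^{\lambda-2}\mathbf 1_{\{|\log z|<n\}}$. The Cauchy--Schwarz inequality gives
$$\int e^{\lambda Y}\Gamma(Y)\,dm\le B^2\int e^{\lambda Y}dm.$$
By the log-Sobolev inequality and Herbst's argument \cite{BGL14}, $\int e^{\lambda(Y-m(Y))}dm\le e^{C\lambda^2}$ for all $\lambda\in\R$. Since $\int e^Ydm\to1$, we have $|m(Y)|\le C$ for large $n$. Fatou's lemma proves the last assertion.

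Let $\mathcal D_0$ be the space of $\phi\in\mathcal D(\Delta)$ with $m(\phi)=0$ and $\phi,\Delta\phi\in L^q$. We claim that
\begin{equation}\label{apriori}
\|\phi\|_q+\|\Delta\phi\|_q\le C\|L\phi\|_q,\qquad\phi\in\mathcal D_0.
\end{equation}
Applying (H3) to $\phi=J_h(\phi-h\Delta\phi)$ with small $h$ gives
$$\|\nabla\phi\|_q+\|\Delta\phi\|_q\le C(\|\phi\|_q+\|L\phi\|_q).$$
So it suffices to bound $\|L\phi\|_q$ from below when $\|\phi\|_q=1$ and $\|\nabla\phi\|_q\le C$. In this case the log-Sobolev inequality for $|\phi|^{q/2}$ gives $\int|\phi|^q\log_+|\phi|\,dm\le C$, whence $\|\phi\|_2\ge c$. The Poincar\'e inequality gives $\|\nabla\phi\|_2\ge c$, and H\"older's inequality then gives $\|\nabla\phi\|_1\ge c$. Finally, \eqref{inv} applied to $\phi^2\in\mathcal D(\Delta)$ yields
$$c^2\le\|\rho^{-1}\|_1\int\Gamma(\phi)\,d\mu=-\|\rho^{-1}\|_1\int\phi L\phi\,d\mu\le C\|L\phi\|_q .$$
This proves \eqref{apriori}.

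Since $\mu(L\phi)=0$, we may replace $L\phi$ in \eqref{apriori} by $L\phi-m(L\phi)$. The same estimate holds for each drift $z\bb$ with $0\le z\le1$. For $z=0$, the map $\phi\mapsto L\phi-m(L\phi)$ sends $\mathcal D_0$ onto the mean-zero functions in $L^q$, because $H_t$ decays exponentially on them. By the method of continuity it is also onto for $z=1$. Thus we can solve $L\phi=f-c$ with the required bound, and integration against $\mu$ gives $c=\mu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
(ii) Let $|f|\le1$ on $X_2$. Take $\phi$ from Lemma \ref{lem:Poisson} and put $F=\phi-\Delta_2\phi$. Then $\|F\|_q\le C$ and $L_2J^2F=f-\mu_2(f)$. Lemma \ref{lem:cons} applies to a constant multiple of $\rho_1$, and $(\rho_1,L_1J^1F)=0$. Hence $|(\rho_1-\rho_2,f)|\le C\delta^\alpha$, which means that $\|P_2\rho_1-\rho_2\|_1\le C\delta^\alpha$. Lemma \ref{lem:cons} also gives $\|\rho_1-P_2\rho_1\|_1\le C\delta^\alpha$.

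(i) Let $\lambda$ lie in the sector of (H2) for $p=q,q'$, with $|\lambda|$ large. By (H2) and (H3),
$$\|\bb_i(\lambda-\Delta_i)^{-1}\|_{p\to p}\le CB|\lambda|^{-1/2}\le1/2.$$
By a Neumann series, $\mathcal R^i=(\lambda-L_i)^{-1}P_i$ exists, and $\lambda\mathcal R^i$ and $\Delta_i\mathcal R^i$ are uniformly bounded on these $L^p$.

For $|f|,|g|\le1$, put $F=(1-\Delta_2)\mathcal R^2f$, and let $\rho$ be the image of $g$ under the transpose of $\mathcal R^1$. Then $\|F\|_q+|\lambda|\|\rho\|_q\le C$ and $(\rho,L_1\phi)=(\lambda\rho-g,\phi)$. We apply Theorem \ref{thm:main} and Lemma \ref{lem:cons} to real and imaginary parts. Writing $\approx$ for equality up to $O(\delta^\alpha)$, we get
\begin{align*}
(g,\mathcal R^2f)=(g,J^2F)&\approx(g,J^1F)=(\rho,(\lambda-L_1)J^1F)\\
&\approx(\rho,(\lambda-L_2)J^2F)=(\rho,P_2f)\approx(\rho,f)=(g,\mathcal R^1f).
\end{align*}
So $\|\mathcal R^1-\mathcal R^2\|_{\infty\to1}\le C\delta^\alpha$ uniformly in $\lambda$. The Cauchy integral for the semigroups, taken over a contour in $\{|\lambda|\ge C/t\}$, gives (i).
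\end{proof}

\section{Examples}
In this section we estimate $\varkappa$ in two situations, and then show that the range of exponents is optimal.

\begin{exa}[Drifts built from resolvents]
For finitely many $f_l,g_l\in L^\infty(\pi)$, let $\bb_i=\sum_l(J^ig_l)\nabla J^if_l$. Proposition \ref{prop:Gamma}, (H3) and Theorem \ref{thm:main} give
$$\varkappa\le C\e^\alpha\sum_l\|f_l\|_\infty\|g_l\|_\infty.$$
Under (A), therefore, $\|\rho_1-\rho_2\|_1=O(\e^\alpha)$ for every $\alpha<1$. This applies in particular to gradients of resolvents, the type of drift considered in \cite[Section 8]{Su18}. By (H3), adding a field $\bb'$ to one of the drifts changes $\varkappa$ by at most $C\|\bb'\|_1$.
\end{exa}

\begin{exa}[Averaging over a concentrating fibre]
Let $X_2$ be a closed Riemannian manifold and $X_1=X_2\times S^n$, both with normalized volume, coupled by the projection. Condition (A) holds uniformly in $n$. By L\'evy's inequality, we may take $\e=C\sqrt{(\log n)/n}$.

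Let $\bb_1$ be any measurable field with $|\bb_1|\le B$, and let $\bb_2$ be the average over $S^n$ of its $X_2$-component. The spectral gap of $S^n$ is $n$, so $\|\nabla(J^1F-J^2F)\|_2$ and $\|\psi-P_2\psi\|_2$ are at most $n^{-1/2}$ in \eqref{kappa}. Hence $\varkappa\le CBn^{-1/2}$ and $\|\rho_1-\rho_2\|_1=O(n^{-\alpha/2})$ for every $\alpha<1$. Here the spaces do not converge in the measured Gromov sense, and the drifts need not be close in norm.
\end{exa}

\begin{exa}[Failure of the endpoint $\alpha=1$]\label{ex:sharp}
Let $X_1$ be $\R$ with the standard Gaussian measure, and let $X_2=[-R,R]$ with the conditioned measure, for large $R$. Both spaces are RCD$(1,\infty)$. The Laplacian is $\mathcal Lf=f''-xf'$, with Neumann conditions on $X_2$. Couple the spaces by $x_2=x_1$ if $|x_1|\le R$, and by an independent sample of $m_2$ otherwise. This is an $\e$-coupling with $\e=m_1(|x|>R)\asymp R^{-1}e^{-R^2/2}$.

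\emph{Eigenvalues.} We have $\lambda_1(X_1)=1$. The derivative $g$ of a first non-constant eigenfunction of $X_2$ solves $-\mathcal Lg=(\lambda_1(X_2)-1)g$ with $g(\pm R)=0$. The function
$$U(x)=\int_{|x|}^Re^{y^2/2}\int_0^ye^{-z^2/2}dz\,dy$$
solves $-\mathcal LU=1$ with $U(\pm R)=0$. The maximum principle gives
$$|\lambda_1(X_2)-1|\ge1/U(0)\ge cR^2\e.$$
Thus Theorem \ref{thm:eig} fails for $\alpha=1$. Its proof preserves the exponent and works equally with $H^i_1$ in place of $J^i_1$. Hence both estimates in Theorem \ref{thm:main}(ii) fail for $\alpha=1$ and every finite $q$.

\emph{Invariant measures.} Take $\bb_i=d/dx$. Then $\rho_1=e^{x-1/2}$, and integration over $\{x_1>R\}$ gives $\|\rho_1-\rho_2\|_1\ge ce^R\e$.

To estimate $\varkappa$, let $|F|\le1$. On $[-R,R]$ we have $|P_1F-P_2F|\le2\e$. By (H3), the derivative of $J^1F-J^2F$ on this interval is therefore $g+O(\e)$, where $\mathcal Lg=2g$ and $|g(\pm R)|\le C$. Since $\mathcal Le^{x^2/2}=e^{x^2/2}$, the maximum principle gives $|g|\le Ce^{(x^2-R^2)/2}$. Hence $\varkappa\le CR^2\e$, and Theorem \ref{thm:inv}(ii) also fails for $\alpha=1$.
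\end{exa}

\end{document}
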